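\documentclass[12pt,a4paper]{amsart}

\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IQbar}{\overline{\mathbb{Q}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Xt}{\widetilde{X}}

\begin{document}

\title[Small Points in Products of Elliptic Curves]{A Short Proof of the Relative Bogomolov Conjecture for Products of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

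\begin{abstract}
We give a short proof of K\"uhne's theorem that the relative Bogomolov conjecture holds in fibered products of families of elliptic curves, over a base of any dimension. Beyond standard facts, it uses only the equidistribution of small points and the Lang--N\'eron theorem. It needs no mixed Hodge theory, no Ax--Schanuel theorem, and no classification of degenerate subvarieties.
\end{abstract}

\maketitle

In \cite{Kuehne2023}, K\"uhne proved the relative Bogomolov conjecture for fibered products of families of elliptic curves. He obtained a differential equation from equidistribution and then analyzed it with deep tools from Hodge theory and functional transcendence. The purpose of this article is to show that elementary arguments suffice for everything except equidistribution itself.

We recall the statement. Let $S$ be an irreducible variety over a number field $K$, let $\pi: A \rightarrow S$ be a family of abelian varieties, and let $\iota$ be an immersion of $A$ into a projective space over $K$. Denote by $\hhat_\iota$ the fiberwise N\'eron--Tate height attached to the symmetric part of $\iota^\ast \mathcal{O}(1)$. A \emph{horizontal torsion coset} is an irreducible subvariety of $A$ obtained as follows: one makes a generically finite base change $S^\prime \rightarrow S$, translates a flat subgroup scheme of $A_{S^\prime}$ by a torsion section, and takes the image in $A$. The conjecture below is \cite[Conjecture 1.2]{DGH2022}, in the form used in \cite{Kuehne2023}.

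\medskip

\textbf{Relative Bogomolov Conjecture (RBC).} \textit{Let $X \subseteq A$ be an irreducible subvariety with $\pi(X)=S$. Suppose that, for every $\varepsilon>0$, the closed points $p \in X$ with $\hhat_\iota(p)<\varepsilon$ are Zariski-dense in $X$. Then $X$ is contained in a horizontal torsion coset $Y$ with $\dim(Y)-\dim(X) \leq \dim(S)$.}

\begin{theorem}[K\"uhne]
\label{theorem:main}
(RBC) holds for $A = E_1 \times_S \cdots \times_S E_g$, where the $E_j \rightarrow S$ are arbitrary families of elliptic curves, isotrivial or not.
\end{theorem}

For curves $X$, the corresponding statement on torsion points goes back to Masser and Zannier \cite{MZ2014}, and the statement on small points to DeMarco and Mavraki \cite{DM2020,DM2021}. Gao and Habegger \cite{GH2023} have since treated torsion points in all families of abelian varieties. For Theorem \ref{theorem:main} in full, the only earlier proof known to us is that of \cite{Kuehne2023}. It uses Gao's description of degenerate subvarieties \cite{Gao2020b} to make equidistribution applicable. It then computes the Mumford--Tate group of a variation of mixed Hodge structures, deduces the monodromy from Andr\'e's normality theorem \cite{Andre1992}, and concludes with the mixed Ax--Schanuel theorem \cite{Gao2020a}. Constant families are referred to Zhang's theorem \cite{Zhang1998}.

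None of these results is used here. We avoid them by two observations, which we have not seen elsewhere. First, equidistribution says that the quotient $\Imag(\tau_k)/\Imag(\tau_1)$ formed from the periods of $E_k$ and $E_1$ is a squared absolute value. Its positivity persists on the Zariski closure of the image of $(\tau_1,\tau_k)$. This closure therefore cannot be $\IC^2$, and an isogeny follows. Second, in a minimal degenerate situation a transversal slice is non-degenerate and automatically has a dense set of torsion points. The degenerate case is thus a consequence of the non-degenerate one.

The other ideas are borrowed. The comparison of $g$ volume forms by equidistribution is K\"uhne's \cite[Section 5]{Kuehne2023}. On curves, such measures and their quadratic dependence on the section are studied in \cite{DM2020,DM2021}. Treating holomorphic and anti-holomorphic variables as independent is a device that Andr\'e, Corvaja, and Zannier \cite[Subsection 5.2]{ACZ2020} brought into the subject, and it is also central to \cite{DM2021,Kuehne2023}. Producing torsion points from rational Betti coordinates is standard (see again \cite{ACZ2020}). Lemma \ref{lemma:manin} is a form of Manin's theorem of the kernel \cite{Manin1963}, proven by a classical divisibility argument. Section \ref{section:isogenies} is the usual monodromy argument for bi-algebraic curves (compare \cite{UY2011}). We include proofs of all these steps.

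\medskip

\textbf{Notation and conventions.}
\textit{Bases.} We regard $\IQbar$ as a subfield of $\IC$. A \emph{base} is a smooth irreducible quasi-projective variety over $\IQbar$. For a function or a form, ``$\neq 0$'' means ``not identically zero'' unless a point is specified.

\textit{Very general points.} A complex point of a base is \emph{very general} if it lies on no proper subvariety defined over $\IQbar$. Such points are dense in the euclidean topology, and each of them is a geometric generic point. Homomorphisms and algebraic subgroups of abelian varieties do not change under extensions of algebraically closed fields of characteristic $0$. Those of the geometric generic fiber of a family can hence be read off at any very general point.

\textit{Heights.} On an elliptic curve over $\IQbar$, we write $\hhat$ for the N\'eron--Tate height attached to the origin. It is a non-negative quadratic form vanishing exactly at the torsion points.

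\section{Coordinates and a reformulation}
\label{section:coordinates}

Let $X$ be a base, and let $\Xt \rightarrow X(\IC)$ be the universal covering, with group $\Gamma$. Consider a family of elliptic curves $E \rightarrow X$ with a section. Over $\Xt$, we can write the fibers as $\IC/(\IZ+\tau\IZ)$ for a holomorphic function $\tau$ with $v=\Imag(\tau)>0$, and the section lifts to a holomorphic function $z$. Its \emph{Betti coordinates} $b=(x,y): \Xt \rightarrow \IR^2$ are the real-analytic functions defined by $z=x+\tau y$. For $\gamma \in \Gamma$, we have
\begin{equation}
\label{equation:monodromy}
\tau \circ \gamma = \sigma(\gamma)\,\tau, \qquad b \circ \gamma = \rho(\gamma)\, b + \ell(\gamma),
\end{equation}
where $\sigma(\gamma) \in \PSL_2(\IZ)$ and $\rho(\gamma) \in \SL_2(\IZ)$ do not depend on the section, and $\ell(\gamma) \in \IZ^2$. The form
\begin{equation}
\label{equation:theta}
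\theta = dx + \tau\, dy = dz - y\, d\tau
\end{equation}
is of type $(1,0)$, is additive in the section, and has the same kernel as $db$ on real tangent vectors. It satisfies
\begin{equation}
\label{equation:omega}
dy = \frac{\theta-\overline{\theta}}{2iv}, \qquad \omega := dx \wedge dy = \frac{i}{2v}\, \theta \wedge \overline{\theta}.
\end{equation}
By \eqref{equation:monodromy}, the \emph{Betti form} $\omega$ descends to $X(\IC)$.

Now let $P=(P_1,\dots,P_g)$, $g \geq 1$, be a tuple of sections of families of elliptic curves $E_j \rightarrow X$. The objects attached to $P_j$ carry the index $j$, and we set
\begin{equation*}
\mathbf{b}=(b_1,\dots,b_g): \Xt \longrightarrow \IR^{2g}, \qquad \Theta_k = \bigwedge_{j \neq k} \theta_j \quad (1 \leq k \leq g),
\end{equation*}
an empty product being $1$. We call $P$ \emph{small} if, for every $\varepsilon>0$, the points $p \in X(\IQbar)$ with $\sum_j \hhat(P_j(p))<\varepsilon$ are Zariski-dense. We call $P$ \emph{dependent} if its value at the generic point lies in a proper algebraic subgroup of the geometric generic fiber of $E_1 \times_X \cdots \times_X E_g$. We are going to prove the following statement.

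\begin{theorem}
\label{theorem:sections}
If $P$ is small and $\theta_1 \wedge \cdots \wedge \theta_g=0$, then $P$ is dependent.
\end{theorem}

\section{Reductions}
\label{section:reductions}

(i) \textit{Theorem \ref{theorem:sections} implies Theorem \ref{theorem:main}.} Let $X \subseteq A$ be as in (RBC). View its generic point as a point $\xi$ of the generic fiber of $A$ over an algebraic closure of $K(X)$. Let $B$ be the identity component of the smallest algebraic subgroup containing $\xi$, and set $r=\dim(B)$. Then $\xi \in B+t$ for a torsion point $t$. Both $B$ and $t$ are defined over a finite extension of $K(S)$. They extend to an abelian subscheme and a torsion section over the normalization of $S$ in that extension. Thus $X$ lies in a horizontal torsion coset of dimension $\dim(S)+r$, and we have to show that $r \leq \dim(X)$.

Suppose that $r>\dim(X)$. Considering Lie algebras, we can renumber the factors so that $B$ projects onto the product of the first $r$ of them. Let $X_0$ be the smooth locus of an irreducible component of $X_{\IQbar}$. The first $r$ coordinates define a tuple $P$ of sections over $X_0$, and $P$ is not dependent by the choice of $B$. We have $\theta_1 \wedge \cdots \wedge \theta_r=0$, as this form has type $(r,0)$.

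It remains to see that $P$ is small, for this contradicts Theorem \ref{theorem:sections}. A large multiple of the symmetric part of $\iota^\ast\mathcal{O}(1)$ stays ample on the generic fiber of $A$ after subtracting the pullbacks of the zero sections of the $E_j$. The same is then true on all fibers over a dense open subset of $S$. On these fibers, $\sum_j \hhat(p_j) \leq c\, \hhat_\iota(p_1,\dots,p_g)$ for a constant $c$. Since the Galois group preserves $\hhat_\iota$ and permutes the components of $X_{\IQbar}$ transitively, $P$ is small.

\medskip

(ii) \textit{A linear condition.} Consider the following property of a tuple $P$:
\begin{equation}
\tag{L}
\label{equation:L}
\mathbf{b}(\Xt) \text{ lies in a rational affine subspace } \Lambda \subset \IR^{2g} \text{ of dimension } 2g-2.
\end{equation}
By real-analyticity, it can be checked on any non-empty open subset of $\Xt$. We claim that \eqref{equation:L} and $\Theta_g \neq 0$ imply that $P$ is dependent.

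Choose $p \in \Xt$ above a very general point, with $\Theta_g(p) \neq 0$. Identify $\IR^{2g}$ with $\IC^g$ by $(x_j,y_j)_j \mapsto (x_j+\tau_j(p)y_j)_j$, so that the product of the fibers at $p$ is $\IC^g/\IZ^{2g}$. The differential of $\mathbf{b}$ at $p$ becomes the complex-linear map $(\theta_1,\dots,\theta_g)$, which has rank $\geq g-1$. Its image is therefore the whole linear part of $\Lambda$. This linear part is thus both complex and rational, so it defines an abelian subvariety of dimension $g-1$. As $\Lambda$ has a rational point, this subvariety contains a positive multiple of $P(p)$. The claim follows.

\medskip

(iii) \textit{Base changes and isogenies.} Smallness, dependence, \eqref{equation:L}, and the vanishing of a given exterior product of the $\theta_j$ each hold for $P$ if and only if they hold for its pullback along a dominant morphism of bases. Indeed, such a morphism is smooth on a dense open subset, where it is open for both the Zariski and the euclidean topology. These properties are also unaffected if $P_j$ is replaced with its image under an isogeny. This multiplies the height by the degree, $b_j$ by a non-singular integer matrix, and $\theta_j$ by a nowhere vanishing function.

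\medskip

(iv) \textit{Two assumptions.} In proving Theorem \ref{theorem:sections}, we may assume that
\begin{enumerate}
\item[(a)] $\Theta_k \neq 0$ for all $k$;
\item[(b)] the forms $\theta_j, d\tau_j$ ($1 \leq j \leq g$) span the holomorphic cotangent space at every point.
\end{enumerate}
For (a), pass to a minimal subtuple whose forms have vanishing exterior product. It is small, and its dependence implies that of $P$. For (b), let $\mathcal{E} \rightarrow Y(3)$ be the universal elliptic curve with level $3$ structure over $\IQbar$. After an \'etale base change, the pairs $(E_j,P_j)$ are the pullbacks of the tautological ones along a morphism $X \rightarrow \mathcal{E}^g$. By (iii), we can replace $X$ with the smooth locus of the closure of its image. Now (b) follows from \eqref{equation:theta}, because the $z_j,\tau_j$ are local coordinates on $\mathcal{E}^g(\IC)$.

\section{Plan of the proof}

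The main case is the following one, in which (b) plays no role.

\begin{proposition}
\label{proposition:core}
Suppose that $P$ is small, that $\dim(X)=g-1$, and that $\Theta_k \neq 0$ for all $k$. Then \eqref{equation:L} holds.
\end{proposition}

For $g=1$, this says that a point of height zero is torsion. For $g \geq 2$, the $\theta_j$ satisfy a linear relation with variable coefficients, and our aim is to make these coefficients constant. Section \ref{section:manin} explains why this is useful. In Sections \ref{section:equidistribution} to \ref{section:isogenies}, we use equidistribution to show that the $E_j$ are either all isotrivial or all generically isogenous. In both cases, constant coefficients and the proposition follow quickly (Section \ref{section:core}). Section \ref{section:last} reduces bases of larger dimension to the proposition.

\section{Relations with constant coefficients}
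\label{section:manin}

We use the Lang--N\'eron theorem \cite{LN1959} in this form: if $F$ is a finitely generated extension of $\IC$ and $E$ is an elliptic curve over $F$ with $j(E) \notin \IC$, then $E(F)$ is finitely generated.

\begin{lemma}
\label{lemma:manin}
Let $P_1,\dots,P_g$ be sections of one family $E \rightarrow X$, over any base, with $\tau$ non-constant. If $\theta_1,\dots,\theta_g$ are linearly dependent over $\IC$, then $P_1,\dots,P_g$ are linearly dependent over $\IZ$.
\end{lemma}

\begin{proof}
Let $\sum c_j\theta_j=0$ with $0 \neq c \in \IC^g$. The functions $x=\sum c_jx_j$ and $y=\sum c_jy_j$ satisfy $dx+\tau\, dy=0$. Differentiating gives $d\tau \wedge dy=0$, and the $(1,1)$-part of this equation yields $\overline{\partial}y=0$. By \eqref{equation:omega}, we also have $\partial y=\sum c_j\theta_j/(2iv)=0$. Hence $y$ is constant, and so is $x$.

By \eqref{equation:monodromy}, the constant vector $\beta=\sum c_jb_j \in \IC^2$ satisfies
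\begin{equation*}
(1-\rho(\gamma))\,\beta = \sum_j c_j\, \ell_j(\gamma) \qquad \text{for all } \gamma \in \Gamma.
\end{equation*}
This is a homogeneous linear system in $(c,\beta)$ with integer coefficients. It therefore has an integer solution $(n,\beta_0)$ with $n \neq 0$. The section $Q=\sum n_jP_j$ then has Betti coordinates $b=\sum n_jb_j-\beta_0$ satisfying $b \circ \gamma=\rho(\gamma)b$.

Consequently, for every $N \geq 1$, the coordinates $b/N$ define a holomorphic section $Q_N$ over $X(\IC)$ with $NQ_N=Q$. This section is algebraic, since its image is a connected component of the finite \'etale covering $[N]^{-1}(Q(X)) \rightarrow X$. Thus $Q$ is divisible by every $N$ in the finitely generated group $E(\IC(X))$, and $Q=0$.
\end{proof}

\section{Equidistribution}
\label{section:equidistribution}

Let $X$ be a base of dimension $d \geq 1$. For a $d$-tuple $Q$ of sections, write $\Omega_Q$ for the exterior product of their $d$ Betti forms. We need the following case of the equidistribution theorem of K\"uhne \cite[Theorem 1]{Kuehne2021} and Yuan--Zhang \cite[Theorem 6.2.3]{YZ}.

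\begin{theorem}
\label{theorem:equidistribution}
Suppose that $X$, the families, and $Q$ are defined over a number field $K \subset \IQbar$, and that $\Omega_Q \neq 0$. Let $(p_n)$ be a sequence in $X(\IQbar)$ that has only finitely many terms in each proper subvariety and satisfies $\sum_j \hhat(Q_j(p_n)) \rightarrow 0$. Then there is a constant $\kappa>0$ such that, for every continuous function $\varphi$ on $X(\IC)$ with compact support, the average of $\varphi$ over the $\mathrm{Gal}(\IQbar/K)$-orbit of $p_n$ tends to $\kappa \int_{X(\IC)} \varphi\, \Omega_Q$.
\end{theorem}

Here the cited theorems are applied to the image of $Q$ in the product of the $d$ families over $X$, with the product polarization. The condition $\Omega_Q \neq 0$ says that the Betti map has rank $2d$ somewhere, which is the definition of non-degeneracy. The limit measure is a multiple of the top power of the Betti form of the polarization, and this power is $d!\,\Omega_Q$.

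It follows that, for two $d$-tuples $Q$ and $Q^\prime$,
\begin{equation}
\label{equation:proportional}
(Q,Q^\prime) \text{ small and } \Omega_Q \neq 0 \quad \Longrightarrow \quad \Omega_{Q^\prime} \in \IR_{\geq 0} \cdot \Omega_Q.
\end{equation}
This is trivial if $\Omega_{Q^\prime}=0$. Otherwise, as $X$ has only countably many subvarieties, there is one sequence $(p_n)$ to which Theorem \ref{theorem:equidistribution} applies for both tuples, and we compare the two limits.

From here until the end of Section \ref{section:core}, let $P$ be as in Proposition \ref{proposition:core}, with $d=g-1 \geq 1$. On a ball $U \subseteq \Xt$ with holomorphic coordinates $w_1,\dots,w_d$, write $\Theta_k=f_k\, dw_1 \wedge \cdots \wedge dw_d$. Explicitly,
\begin{equation}
\label{equation:f}
f_k = \det\left( \frac{\partial z_j}{\partial w_l} - \frac{\Imag(z_j)}{v_j}\, \frac{\partial \tau_j}{\partial w_l} \right)_{j \neq k,\ 1 \leq l \leq d}.
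\end{equation}
We choose $U$ so that no $f_k$ has a zero. By \eqref{equation:omega}, the form $\bigwedge_{j \neq k}\omega_j$ has density $v_k|f_k|^2/(v_1\cdots v_g)$ with respect to the Lebesgue measure. By \eqref{equation:proportional}, there are hence constants $r_k>0$ such that
\begin{equation}
\label{equation:key}
v_k\,|f_k|^2 = r_k\, v_1\, |f_1|^2 \qquad (1 \leq k \leq g).
\end{equation}

\section{A sign condition on the periods}
\label{section:sign}

\begin{lemma}
\label{lemma:separation}
Let $\Phi: U \rightarrow \IC^\nu$ be holomorphic, and let $V \subseteq \IC^\nu$ be the Zariski closure of its image. If a polynomial $R(t,\overline{t})$ in the coordinates and their conjugates vanishes on $\Phi(U)$, then it vanishes on $V$.
\end{lemma}

\begin{proof}
The function $R(\Phi(w),\overline{\Phi(w^\prime)})$ is holomorphic in $(w,\overline{w^\prime})$. It vanishes for $w=w^\prime$, so its Taylor coefficients at a point of the diagonal are zero, and it vanishes on $U \times U$. Thus $R(t,\overline{t^\prime})=0$ for all $t,t^\prime \in \Phi(U)$. This expression is a polynomial in $t$, and its conjugate is a polynomial in $t^\prime$. We can hence pass to the Zariski closure first in $t$ and then in $t^\prime$.
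\end{proof}

We take for $\Phi$ the list of all the functions $z_j$, $\tau_j$, $\partial z_j/\partial w_l$, $\partial \tau_j/\partial w_l$. The variety $V$ is irreducible since $U$ is connected. By \eqref{equation:f}, the functions $v_j$ and $F_k=v_1\cdots v_g f_k$ are given by polynomials in $\Phi$ and $\overline{\Phi}$, which we denote by the same letters. From \eqref{equation:key} and Lemma \ref{lemma:separation}, we obtain
\begin{equation*}
v_1v_k\,|F_k|^2 = r_k\, v_1^2\, |F_1|^2 \geq 0 \qquad \text{on all of } V.
\end{equation*}
The smooth locus of $V$ is connected and dense, and $F_k$ is a non-zero real-analytic function on it. The points where $F_k$ does not vanish are therefore dense in $V$ for the euclidean topology, whence $v_1v_k \geq 0$ on $V$.

Fix $k \neq 1$, and let $C \subseteq \IC^2$ be the Zariski closure of $(\tau_1,\tau_k)(U)$. By analytic continuation, it is also that of $(\tau_1,\tau_k)(\Xt)$. The projection $V \rightarrow C$ is dominant, so its image is dense in the euclidean topology. We conclude that
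\begin{equation*}
\Imag(t_1)\Imag(t_2) \geq 0 \qquad \text{for all } (t_1,t_2) \in C.
\end{equation*}
This rules out $C=\IC^2$. It also rules out $C=\{a\} \times \IC$ and $C=\IC \times \{a\}$ with $\Imag(a)>0$. Hence \emph{either $\tau_1$ and $\tau_k$ are both constant, or both are non-constant and $C$ is an irreducible curve.}

\section{Construction of isogenies}
\label{section:isogenies}

Suppose that $\tau_1$ and $\tau_k$ are non-constant. We show that the geometric generic fibers of $E_1$ and $E_k$ are isogenous.

Recall that $\sigma_j(\Gamma)$ has finite index in $\PSL_2(\IZ)$ whenever $\tau_j$ is non-constant. Indeed, after adding a level $3$ structure, $X$ contains a locally closed curve that is a finite unramified covering of a dense Zariski-open subset of $Y(3)$. The fundamental group of this curve maps onto a subgroup of finite index in that of $Y(3)(\IC)$.

Let $G \subseteq \PGL_{2,\IQ} \times \PGL_{2,\IQ}$ be the Zariski closure of $(\sigma_1,\sigma_k)(\Gamma)$. By the preceding remark, it projects onto both factors. By \eqref{equation:monodromy}, the group $G(\IC)$ preserves the closure $\overline{C}$ of $C$ in $\IP^1(\IC)^2$, so $G$ is not the full product. As $\PGL_2$ is simple, Goursat's lemma shows that $G$ is the graph of an automorphism of $\PGL_{2,\IQ}$. Every such automorphism is the conjugation by some $M \in \PGL_2(\IQ)$.

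Since $\PGL_2(\IC)$ is doubly transitive on $\IP^1(\IC)$, the group $G(\IC)$ has just two orbits on $\IP^1(\IC)^2$, namely the graph of $M$ and its complement. The curve $\overline{C}$ must be the graph, which means that $\tau_k=M\tau_1$. As $M$ is rational, the fibers of $E_1$ and $E_k$ are isogenous at every complex point, and in particular at a very general one.

\section{Proof of Proposition \ref{proposition:core}}
\label{section:core}

Cramer's rule gives
\begin{equation}
\label{equation:cramer}
\sum_{k=1}^g (-1)^k\, \frac{f_k}{f_1}\, \theta_k = 0 \qquad \text{on } U.
\end{equation}
By Sections \ref{section:sign} and \ref{section:isogenies}, an \'etale base change and isogenies bring us into one of the two cases below. By Section \ref{section:reductions} (iii), this affects neither the hypotheses nor the conclusion of the proposition. In particular, \eqref{equation:key} and \eqref{equation:cramer} hold for the new tuple.

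\medskip

\textit{Case 1: $E_1=\cdots=E_g$, with the same non-constant period $\tau$.} By \eqref{equation:key}, each $|f_k/f_1|$ is constant. For $k \neq 1$, apply \eqref{equation:proportional} to
\begin{equation*}
Q=(P_j)_{j \neq 1}, \qquad Q^\prime=\big(P_1+P_k,\ (P_j)_{j \neq 1,k}\big);
\end{equation*}
the tuple $(Q,Q^\prime)$ is small by the parallelogram law. As $\theta$ is additive, the determinant belonging to $Q^\prime$ is $\pm f_1 \pm f_k$. Hence $|1 \pm f_k/f_1|$ is constant for one choice of sign. The continuous function $f_k/f_1$ thus takes its values in the intersection of two circles with different centers, so it is constant.

The relation \eqref{equation:cramer} now has constant coefficients and extends to $\Xt$. Lemma \ref{lemma:manin} gives $\sum n_jP_j=0$ with $0 \neq n \in \IZ^g$. So $\sum n_jb_j$ is a constant in $\IZ^2$, which is \eqref{equation:L}.

\medskip

\textit{Case 2: all $E_j$ are constant families.} Then $P$ is a morphism from $X$ to a product $A_0$ of $g$ elliptic curves over $\IQbar$, and $\theta_j=dz_j$. As $f_g$ has no zero, $P$ is an immersion on $U$, and the Zariski closure $D$ of $P(X)$ has dimension $g-1$. Each $f_k/f_1$ is holomorphic and has constant modulus by \eqref{equation:key}, so it is constant. By \eqref{equation:cramer}, the map $(z_1,\dots,z_g)$ sends $U$ onto an open subset of a translate of a hyperplane $H \subset \IC^g$.

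Translation by any sufficiently short vector in $H$ thus maps a Zariski-dense subset of $D$ into $D$, and hence preserves $D$. So the identity component $B$ of the stabilizer of $D$ has dimension $\geq g-1$, and $D$ is a coset of $B$. The image of $D$ in $A_0/B$ is a single algebraic point. Its height is at most a fixed multiple of $\sum_j \hhat(P_j(p))$ for every $p \in X(\IQbar)$, and is therefore zero. Hence $D$ is a torsion translate of $B$, which gives \eqref{equation:L}. \qed

\section{Slicing, and the end of the proof}
\label{section:last}

Let $P$ be as in Theorem \ref{theorem:sections}, and assume (a) and (b) of Section \ref{section:reductions} (iv). By Section \ref{section:reductions} (ii), it suffices to prove \eqref{equation:L}. We have $\dim(X) \geq g-1$ by (a), and Proposition \ref{proposition:core} covers the case of equality. So let $\dim(X) \geq g$.

Choose $p_0 \in X(\IQbar)$ at which no $\Theta_k$ vanishes; here we identify a neighborhood of $p_0$ with an open subset of $\Xt$. At $p_0$, the $\theta_j$ span a space of dimension $g-1$, and any $g-1$ of them form a basis of it. By (b), some $d\tau_j$ lies outside this space. After renumbering,
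\begin{equation}
\label{equation:transversal}
\theta_1 \wedge \cdots \wedge \theta_{g-1} \wedge d\tau_g \quad \text{has no zero near } p_0.
\end{equation}

From a system of local parameters at $p_0$ defined over $\IQbar$, select $t=(t_1,\dots,t_e)$ so that $\theta_1,\dots,\theta_{g-1},dt_1,\dots,dt_e$ is a basis of the cotangent space at $p_0$. Let $Z$ be the smooth locus of the irreducible component of $\{t=0\}$ through $p_0$. It is a base of dimension $g-1$, and $\Theta_k|_Z \neq 0$ for all $k$.

Set $\mathbf{b}^\prime=(b_1,\dots,b_{g-1})$. Then $(\mathbf{b}^\prime,t)$ is a real-analytic chart near $p_0$ with values in $\IR^{2g-2} \times \IC^e$. Let $U$ be a product of two balls around $p_0$ in this chart, so small that \eqref{equation:transversal} holds on $U$ and that $Z \cap U$ is given by $t=0$. At each point of $U$, the form $\theta_g$ is a linear combination of $\theta_1,\dots,\theta_{g-1}$. Hence $b_g$ is constant on the fibers of $\mathbf{b}^\prime|_U$, and
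\begin{equation}
\label{equation:image}
\mathbf{b}(U)=\mathbf{b}(Z \cap U).
\end{equation}

We claim that $P|_Z$ is small. The points $p \in Z \cap U$ with $\mathbf{b}^\prime(p) \in \IQ^{2g-2}$ are dense in $Z \cap U$, hence Zariski-dense in $Z$. Fix one of them, and let $N$ be a common denominator of $\mathbf{b}^\prime(p)$. The algebraic set
\begin{equation*}
T=\{NP_1=\cdots=NP_{g-1}=0\} \subseteq X
\end{equation*}
is defined over $\IQbar$ and coincides near $p$ with the fiber of $\mathbf{b}^\prime$ through $p$. So $p$ is isolated in $T \cap Z$, and is therefore algebraic. Near $p$, the set $T$ is cut out by the holomorphic functions $z_j-x_j(p)-y_j(p)\tau_j$ ($j<g$), whose differentials at $p$ are $\theta_1,\dots,\theta_{g-1}$. In particular, $T$ is smooth at $p$.

Let $W$ be the smooth locus of the irreducible component of $T$ through $p$. On $W$, the period $\tau_g$ is non-constant by \eqref{equation:transversal}, while $\theta_g$ vanishes near $p$ and hence everywhere. Lemma \ref{lemma:manin}, applied to the single section $P_g|_W$, shows that this section is torsion. Thus all of $P_1(p),\dots,P_g(p)$ have height zero, which proves the claim.

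Proposition \ref{proposition:core} now applies to $P|_Z$. It places $\mathbf{b}(Z \cap U)$ in a rational affine subspace of dimension $2g-2$. By \eqref{equation:image}, the tuple $P$ satisfies \eqref{equation:L}. This proves Theorem \ref{theorem:sections}, and with it Theorem \ref{theorem:main}. \qed

\end{document}
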